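# Duality-invariant all-loop β-functions and the anomaly of dressing cosets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dressing cosets are the gauged members of the Poisson-Lie family of σ-models. We show that their gauge symmetry has an anomaly which is one-loop exact and given by a trace. Whenever it cancels, we prove that

1) dressing cosets are renormalisable to all orders in $\alpha'$, and
2) their β-functions are the same in every duality frame.

If it does not cancel, both statements hold after the σ-model is coupled to a chiral current algebra whose level is minus the anomaly. The anomaly vanishes for the λ- and η-deformations of cosets, and it reproduces the level matching condition of gauged WZW models. We also give a dressing coset for which it cannot be cancelled.

## 1 Introduction

Two theories with the same classical dynamics need not agree after quantisation, and the renormalisation group (RG) flow is the first place to look for a difference. For Poisson-Lie (PL) T-duality [1] this test has two parts. The finitely many couplings of a PL σ-model should be closed under the flow, and dual models should give the same flow for them.

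Both properties hold at one loop [2]. Hassler and Rochais [3] established them at two loops by writing the β-functions in an O($D$,$D$)-covariant form, and Gitsis and Hassler [4] recently treated the bosonic and heterotic two-loop flows together. The result of [3] explicitly excludes the largest class of dual models, the dressing cosets [5]. They arise by gauging an isotropic subgroup $F$ of the double. Ordinary coset σ-models, their non-abelian duals, their integrable deformations and gauged WZW models all belong to this class.

To our knowledge, general dressing cosets have been renormalised only at one loop [6,7]. Higher orders are known for examples. Hoare, Levine and Tseytlin corrected the sausage model through three loops [8]. They also argued that the λ-deformation of a symmetric space is renormalisable on an extended configuration space, and computed its two-loop flow [9]. Four-loop results for two-dimensional targets are given in [10].

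Here we treat all dressing cosets at all loop orders. Trivial $F$ is included, but our subject is the gauging, because it brings in an effect that the one-loop flow does not see. The gauge symmetry acts chirally and can be anomalous. We compute this anomaly exactly and show that, once it cancels, nothing else obstructs renormalisability or duality.

We write the σ-model as a βγ system in which Lagrange multipliers set some of the chiral currents to zero. This is close to the first-order and Hamiltonian formulations of [11,12] and to the models of [13]. The expectation that counterterms only see the current algebra is also behind the chiral symmetry argument of [9] and the Chern-Simons picture of [14]. The free field currents are those of [15]. Our non-renormalisation argument is in the spirit of [16].

Section 2 states the results and applies them to examples. It can be read on its own. The proofs are in section 3, and section 4 lists what remains open. Two computations are deferred to the appendices.

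## 2 β-functions to all orders

### 2.1 Dressing cosets and chiral currents

Let $\mathfrak d$ be a $2D$-dimensional Lie algebra with an invariant pairing $\eta$ of split signature, and let $\mathfrak h$ be a maximally isotropic subalgebra. On $Y=H\backslash\mathbb D$, the right action of $T\in\mathfrak d$ is generated by a vector field $\xi_T$. Together with a one-form $e_T$, it forms the generalised frame field.

Let $F\subset\mathbb D$ be compact and connected, with isotropic Lie algebra $\mathfrak f$. We work near a point of $Y$ where $F$ acts locally freely. The target space is $M=Y/F$, of dimension $n=D-\dim\mathfrak f$.

The couplings form the finite-dimensional manifold
$$
\mathcal C=\{V\subset\mathfrak d \;:\; \dim V=n,\ V \text{ is } F\text{-invariant},\ V\perp\mathfrak f,\ \eta|_V<0\}.
$$
We write $V_+=(V\oplus\mathfrak f)^\perp/\mathfrak f$. For a basis $v_a$ of $V$, consider the action
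$$
S=-\frac1\pi\int d^2z\,\big(p_i\bar\partial X^i+A^aJ_{v_a}+J_C\big),\qquad 
J_T=\xi_T^ip_i-\frac1{\alpha'}e_{Ti}\partial X^i . \tag{2.1}
$$
The $A^a$ are Lagrange multipliers and $C$ is an $\mathfrak f$-valued gauge field.

At each point the kernel of $T\mapsto\xi_T$ is isotropic, and every null vector of $V\oplus\mathfrak f$ lies in $\mathfrak f$. Hence $V\oplus\mathfrak f$ maps isomorphically to the tangent space of $Y$, and $A$, $C$, $p$ can be eliminated. What remains is the dressing coset σ-model
$$
S_\sigma=\frac1{\pi\alpha'}\int d^2z\,E_{\mu\nu}\,\partial x^\mu\bar\partial x^\nu ,\qquad E=g+B=E^{(0)}(V). \tag{2.2}
$$
Classically it depends only on $V\oplus\mathfrak f$. As in [6], we keep the choice of $V$ inside this sum among the couplings. Different choices of $\mathfrak h$ give dual models.

### 2.2 Anomaly and renormalisability

For a module $W$, let $\mathrm{tr}_W(y,y')$ be the trace of $yy'$ on $W$. The quantum currents obey
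$$
J_T(z)J_S(w)\sim\frac{\kappa(T,S)}{(z-w)^2}+\frac{J_{[T,S]}(w)}{z-w},\qquad 
\kappa=-\frac{\eta}{\alpha'}-\frac12\mathrm{tr}_{\mathfrak d}+\kappa_1 . \tag{2.3}
$$
Here $\kappa_1$ is an $\alpha'$-independent invariant symmetric form on $\mathfrak d$. We are free to choose it, provided that it vanishes on $\mathfrak h$. The choice $\kappa_1=0$ works in every duality frame.

The anomaly is the invariant form on $\mathfrak f$
$$
\mathcal A=\kappa|_{\mathfrak f}+\mathrm{tr}_V+\mathrm{tr}_{\mathfrak f}
=\kappa_1|_{\mathfrak f}+\tfrac12\big(\mathrm{tr}_V-\mathrm{tr}_{V_+}\big). \tag{2.4}
$$
The second expression follows from $\mathfrak d\cong V\oplus V_+\oplus\mathfrak f\oplus\mathfrak f^*$ as $F$-modules.

**Theorem.** *There is a vector field $\beta=\sum_{\ell\geq1}\alpha'^\ell\beta^{(\ell)}$ on $\mathcal C$, constructed from $(\mathfrak d,\eta,\kappa_1,\mathfrak f)$ alone, with the following properties for every $\mathfrak h$ on which $\kappa_1$ vanishes.*

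1) *If $\mathcal A=0$, there are local corrections $E(V)=E^{(0)}(V)+\alpha'E^{(1)}(V)+\dots$ such that the full β-function $\beta^E$ of the bosonic σ-model satisfies*
$$
\beta^E\big(E(V)\big)=(\beta\cdot\partial_V)E(V)+\mathcal L_\zeta E+d\chi \tag{2.5}
$$
*to all orders in $\alpha'$, for some vector field $\zeta$ and one-form $\chi$.*

2) *If $\mathcal A\neq0$, couple (2.2) to holomorphic $\mathfrak f$-currents of level $-\mathcal A$ through a connection $\theta$ on $M$. Then there is a locally corrected family $(E(V),\theta(V))$ on which the RG flow is again given by $\beta$, up to diffeomorphisms and gauge transformations.*

"Local" means that each $E^{(\ell)}$ is a universal expression in finitely many derivatives of the coefficient functions of the currents. The corrections are therefore a change of scheme, like the first-order ones in [3].

The statement is perturbative and concerns a patch of the target space. The worldsheet is flat, so the dilaton does not enter.

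The vector field $\beta$ has a diagrammatic description. Normalise $\kappa(v_a,v_b)=\delta_{ab}/\alpha'$. Let $\overline P$ be the $\kappa$-orthogonal projector onto $V$, and put $P=1-\overline P$. There is a flow of the subspace $V$ whose $\ell$-loop term is a finite sum of connected trivalent graphs. Each graph has $2\ell$ vertices $\kappa([\cdot,\cdot],\cdot)$ and edges $P$ or $\overline P$, and its coefficient is a universal number. The flow starts with
$$
\mu\frac{dv_a}{d\mu}=-\alpha'\sum_bP\big[v_b,P[v_b,v_a]\big]+O(\alpha'^2), \tag{2.6}
$$
which is the known generalised Ricci flow [6].

The gauge group does not enter the graphs. It enters only through the condition $V\perp\mathfrak f$, which receives quantum corrections. The corrected condition defines an invariant submanifold $\mathcal C_q\cong\mathcal C$, and $\beta$ is the restriction of the flow to it.

### 2.3 Examples

#### 2.3.1 λ- and η-deformed cosets

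Suppose that $\mathfrak f$ lies in an $F$-invariant maximally isotropic subspace $\mathfrak l$. Then $\mathfrak l/\mathfrak f$ is the graph of an $F$-equivariant isomorphism $V\to V_+$, so $\mathcal A=0$ for $\kappa_1=0$. For a coset $G/F$, this covers

- the homogeneous σ-models and their non-abelian duals ($\mathfrak d=\mathfrak g\ltimes\mathfrak g^*$, $\mathfrak l=\mathfrak g$),
- the η-deformations, including the sausage ($\mathfrak d=\mathfrak g^{\mathbb C}$, $\mathfrak l=\mathfrak g$),
- the λ-deformations ($\mathfrak d=\mathfrak g\oplus\mathfrak g$, $\mathfrak l$ diagonal).

All these families are renormalisable to all orders. Neither integrability nor a symmetric space structure is needed. The graphs only see the complexified data, so the flows of the last two families are related by analytic continuation at every order.

As a check, take a symmetric space $\mathfrak g=\mathfrak f\oplus\mathfrak m$ with $\mathrm{tr}_{\mathfrak g}=-c_G\langle\,,\rangle$. Set $\alpha'=1$ and $\eta=k\langle\,,\rangle\oplus(-k\langle\,,\rangle)$. For an orthonormal basis $m_a$ of $\mathfrak m$, put $v_a=(\lambda m_a,m_a)/\sqrt{k(1-\lambda^2)}$. The bracket $[v_b,v_a]$ is orthogonal to $V$, and $\sum_b[m_b,[m_b,m_a]]=-\tfrac12c_Gm_a$. Equation (2.6) then gives $\mu\,d\lambda/d\mu=-c_G\lambda/2k$, the known one-loop flow [9].

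#### 2.3.2 Gauged WZW models

Let $\mathfrak d=\mathfrak g\oplus\mathfrak g$ with diagonal $\mathfrak h$. Then $\kappa=\kappa_L\oplus(-\kappa_L-\mathrm{tr}_{\mathfrak g})$, where $\kappa_L$ is the exact level of the WZW model. Embed $\mathfrak f$ by two homomorphisms $\iota_L,\iota_R$, and let $V$ be the complement of $\iota_R\mathfrak f$ in the second factor. Since $\mathrm{tr}_V=\iota_R^*\mathrm{tr}_{\mathfrak g}-\mathrm{tr}_{\mathfrak f}$, all traces cancel in (2.4):
$$
\mathcal A=\iota_L^*\kappa_L-\iota_R^*\kappa_L .
$$
Thus $\mathcal A=0$ is the exact level matching condition for asymmetric gaugings [17]. This is an independent check of the coefficient of $\mathrm{tr}_V$.

#### 2.3.3 An anomalous dressing coset

Keep $\mathfrak d$ and $\mathfrak h$, but take $\mathfrak g=\mathfrak{su}(2,3)$ with Cartan decomposition $\mathfrak k\oplus\mathfrak m$. Let $\eta$ be positive on the first copy of $\mathfrak k$. Embed $\mathfrak f=\mathfrak{su}(2)$ by $\iota_L$ as the $\mathfrak{su}(2)$ block of $\mathfrak k$, and by $\iota_R$ as a $2\times2$ block of $\mathfrak{su}(3)\subset\mathfrak k$.

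This $\mathfrak f$ is isotropic. It acts locally freely, because the two images rotate planes of opposite signature. Choose $V=(\mathfrak m,\ \mathfrak k\ominus\iota_R\mathfrak f)$. In units of the trace in the doublet,
$$
\mathrm{tr}_V=6+(6-4)=8,\qquad \mathrm{tr}_{V_+}=(4-4)+4=4 .
$$
Every admissible $\kappa_1$ is a multiple of $\eta$ and vanishes on $\mathfrak f$. Hence $\mathcal A=2\,\mathrm{tr}_{\mathbf 2}$ for all choices, although the classical gauging is consistent.

## 3 Chiral renormalisation

The strategy is to keep $C$ as a background field. We first show that the flow of (2.1) depends only on the current algebra. We then impose the Ward identity of $F$ and compute its anomaly. Finally, we use this identity to separate the σ-model on $M$ from a chiral sector on $F$.

### 3.1 Quantum currents

We use the free operator product expansion (OPE) $p_i(z)X^j(w)\sim\delta_i^j/(z-w)$.

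**Lemma 1.** *Let $\mathfrak g$ be a Lie algebra with an invariant form $\kappa$, and let $\mathfrak h$ be a subalgebra with $\kappa|_{\mathfrak h}=-\mathrm{tr}_{\mathfrak g/\mathfrak h}$. On a patch of $H\backslash G$ there are one-forms $\alpha_T$ such that $J_T=\,:\!\xi_T^ip_i\!:+\,\alpha_{Ti}\partial X^i$ obey the current algebra of level $\kappa$.*

This is a local version of a result in [15], and appendix A gives an explicit proof. For maximally isotropic $\mathfrak h$ we have $\mathfrak d/\mathfrak h\cong\mathfrak h^*$, so the level (2.3) satisfies the hypothesis. In this case $\alpha_T=-e_T/\alpha'+O(1)$. The lemma also applies with $\mathfrak h=0$ at any level, which gives a faithful realisation on the group itself.

### 3.2 Scheme

Assign the weights $(0,0)$ to $X$, $(1,0)$ to $p$ and $\partial$, and $(0,1)$ to $A$, $C$ and $\bar\partial$. We make two changes to (2.1):

- We replace $J_C$ by $J_{w(C)}$, for a linear map $w:\mathfrak f\to\mathfrak d$.
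- We add a source term $t(z,X)$ of weight $(1,1)$, where $t$ is an arbitrary function.

The generating functional is $\mathcal Z$. A *local term* is the integral of a density of weight $(1,1)$. Fields are expanded around a point, and the interaction is switched off at large distances. Local terms do not depend on how this is done.

We rely on two standard theorems of perturbative renormalisation.

**(R1)** Two prescriptions that respect locality and power counting differ by finite local counterterms [18]. In particular, $\mu\partial_\mu\mathcal Z$ is the insertion of a local term.

**(R2)** For each infinitesimal local field redefinition there is a local term $\Delta$, of higher order than $\delta S$, such that the insertion of $\delta S+\Delta$ vanishes when the external legs are on shell. This is the quantum action principle [19].

We call the insertions in (R2) *redundant*. Subtracting them order by order shows that every local insertion which vanishes on shell is redundant. Integrating (R2) along a path shows that a finite redefinition acts classically, up to local terms of higher order. These terms replace $t$ by $Ut$, where $U=1+O(\alpha')$ is a differential operator.

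**Feynman rules.** Integrating out $X$ and $p$ in the leading quadratic action gives $A$ the propagator
$$
G^{ab}(z-w)=-\frac{\alpha'\delta^{ab}}{(\bar z-\bar w)^2}. \tag{3.1}
$$
We may therefore treat $A$ as a free field with this propagator, provided that we remove the two-point function of the $J_{v_a}$, which has already been counted. For this purpose, add free chiral currents $j_a$ with $\langle j_a(z)j_b(w)\rangle=-\delta_{ab}/\alpha'(z-w)^2$. The vertices are then
$$
A^a(J_{v_a}+j_a),\qquad J_{w(C)},\qquad t . \tag{3.2}
$$
For constant couplings, summing over the bilinear vertices reproduces the propagators of (2.1). The two expansions thus have the same local terms. The advantage of (3.2) is that every vertex may carry its own test function.

**Subtractions.** We use analytic renormalisation [20]. Each line is multiplied by $|\mu(z-w)|^{2s}$, with its own parameter $s$. We take the constant term in one parameter after the other, chiral lines first, and average over the orderings within each of the two groups.

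A product of chiral lines has no pole at $s=0$. Indeed, resolving the singularities reduces it to factors $|x|^{2s}x^{-m}$, which are regular there. Its value is the principal value of the corresponding rational function [21]. It depends only on that function and is linear over holomorphic functions. Consequently, *renormalised amplitudes depend on the chiral fields only through their operator products*. Renormalisation maps with this kind of linearity were used in [22].

One consequence is an exact Ward identity. Put $\mathcal B=A^av_a+w(C)$ and let $\epsilon(z)$ be $\mathfrak d$-valued. Decompose a chiral correlator into partial fractions in the position of one current, and apply $\bar\partial\,z^{-1}=\pi\delta^2(z)$. This shows that
$$
\int d^2z\,\Big(J_{\bar\partial\epsilon+[\epsilon,\mathcal B]}+\xi_\epsilon t+\kappa(\partial\epsilon,\mathcal B)\Big)\quad\text{is redundant.} \tag{3.3}
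$$

**Redefinitions of $A$.** Let $G_s$ be the regulated propagator, and let $\Psi[A]$ be the result of the chiral contractions. It includes the factor $e^{AG^{-1}A/2}$ from the exchange of $j$. The variation of the action under $\delta A=\Lambda(z)A$ inserts $(\Lambda A)^aJ_{v_a}$, which acts as
$$
\Lambda A\cdot\Big(\frac{\delta}{\delta A}-G^{-1}A\Big)\Psi .
$$
By Wick's theorem, this amounts to replacing one $A$-line by
$$
G_\Lambda=(1-G_{s'}G^{-1})\,\Lambda\,G_s+\text{transpose}. \tag{3.4}
$$
This kernel is *evanescent*: it vanishes when the regulators are removed, so it contributes only through poles. It vanishes identically for constant antisymmetric $\Lambda$.

For a shift of $A$ by a given function, the factor $1-G_{s'}G^{-1}$ sits on a one-particle reducible line. Such shifts are therefore uncorrected. The operator $\mu\partial_\mu$ is also evanescent, since it replaces one line $G_s$ by $2sG_s$.

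### 3.3 The universal flow

Sections 3.3–3.5 use neither the signature of $\eta$ nor the dimension of $V$.

**Lemma 2.** *Allow $v$ and $w$ to depend on $z$. Modulo redundant insertions, each of the evanescent insertions above equals a local term*
$$
\int d^2z\,(J_T+c+\gamma t).
$$
*Here $T\in\mathfrak d$ and the number $c$ are differential polynomials in $A,C,v,w,\Lambda$, and $\gamma$ is a polynomial in the vector fields $\xi_S$. All three are built from the bracket and $\kappa$, with universal coefficients. They do not depend on the realisation of the currents.*

*Proof.* By (R1) and (R2), the insertion is local. Its local term comes from one-particle irreducible graphs. It does not contain $j$, which enters the vertices linearly.

We use induction on the number $m$ of vertices, with an independent test function at each vertex. Integrate by parts until one test function is undifferentiated. Terms containing $\bar\partial X$ or $\bar\partial p$ are proportional to the free field equations, and (R2) trades them for terms with more vertices. Call the remaining density $O_m$. Its chiral part has weight at most one, so it is determined by its values on the on-shell backgrounds
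$$
X=x+\varrho\,x'z,\qquad p=\varrho\,q ,
$$
to first order in $\varrho$. For the term containing $t$, order zero suffices.

On such a background, $\int O_m$ is the difference of two expressions. One is the evanescent insertion. The other is the sum of the insertions of $O_{m'}$ with $m'<m$. By the induction hypothesis, both are renormalised integrals of products of currents, with at most one factor built from $t$.

Renormalisation is linear over polynomials in $z$, so we may expand these products with the OPE before integrating. An operator of weight $h$ is of order $\varrho^h$, and only weights zero and one survive. In the algebra generated by the currents, these are the constants and the $J_T$. In the presence of $t$, the weight zero terms are polynomials in the $\xi_S$ acting on $t$.

The coefficients of all these terms are fixed by (2.3). Thus $O_m$ has the stated form, with the same $T,c,\gamma$ in every realisation. They are local expressions because $O_m$ is local in the faithful realisation. ∎

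Connected correlators of currents are trees of structure constants. The $A$-lines join these trees by edges $\overline P$. For orthonormal $v_a$, the tree without a structure constant is cancelled by $j$. Hence only finitely many connected trivalent graphs occur at each order in $\alpha'$.

Now apply the lemma to $\mu\partial_\mu$ at constant couplings. By weight, the non-trivial terms are $A^aJ_{\delta v_a}$, $J_{\delta w(C)}$ and $\gamma t$.

A component of $\delta v_a$ along $V$ is a linear redefinition of $A$. By (3.4) and the lemma, it equals a term of the same type and of higher order, so we can remove it iteratively. Components of $w$ along $V$ are removed by shifting $A$, and we take $w$ to have values in $V^\perp$. We arrive at
$$
\mathcal D\mathcal Z=0,\qquad \mathcal D=\mu\partial_\mu+\beta_V\cdot\partial_V+\beta_w\cdot\partial_w+\gamma , \tag{3.5}
$$
where $\gamma$ acts on the source $t$.

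The flow $\beta_V$ is the one described in section 2.2. Its first term is computed in appendix B. The graphs are invariant under automorphisms of $(\mathfrak d,\kappa)$. The flow therefore preserves $F$-invariance of $V$ and equivariance of $w$, and $\gamma$ commutes with $\xi_y$ for $y\in\mathfrak f$.

### 3.4 Ward identity

Let $V$ be $F$-invariant and $w$ equivariant. For $\mathfrak f$-valued $\epsilon$, let $\mathcal W_\epsilon$ act on the sources by
$$
\delta C=\bar\partial\epsilon+[\epsilon,C],\qquad\delta t=\xi_\epsilon t .
$$
By (3.3), this is the insertion of
$$
\frac1\pi\int d^2z\,\Big(J_{w(\bar\partial\epsilon)-\bar\partial\epsilon}-A^aJ_{[\epsilon,v_a]}-\kappa(\partial\epsilon,\mathcal B)\Big).
$$
The middle term is a rotation of $A$ with an antisymmetric $\Lambda$, so Lemma 2 applies to it. Its local term vanishes for constant $\epsilon$ and can be written with $\partial\epsilon$ and $\bar\partial\epsilon$ only. Counting weights, we find
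$$
\mathcal W_\epsilon\mathcal Z=-\frac1\pi\int d^2z\,\Big[J_{R(\bar\partial\epsilon)}+N_a(\partial\epsilon)A^a+\kappa_F(\partial\epsilon,C)\Big]\cdot\mathcal Z . \tag{3.6}
$$
The coefficients are equivariant and independent of the realisation. They start with
$$
R(y)=Py-w(y),\qquad N_a(y)=\kappa(y,v_a),\qquad \kappa_F(y,y')=\kappa(y,w(y')).
$$

We define $\mathcal C_q$ by $R=0$ and $N=0$. The first equation determines $w$ by iteration. The second is a deformation of $V\perp\mathfrak f$.

To solve it, note that the pairing gives a surjection $V^\perp\to\mathfrak f^*$. This has an equivariant right inverse, because $F$ is compact. Tilting $V$ along the image of this inverse solves $N=0$ order by order. Fixing one such inverse, independently of $\mathfrak h$, identifies $\mathcal C_q$ with $\mathcal C$. On $\mathcal C_q$ we have
$$
\mathcal W_\epsilon\mathcal Z=-\frac1\pi\int d^2z\,\kappa_F(\partial\epsilon,C)\;\mathcal Z . \tag{3.7}
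$$

**Lemma 3.** *The flow (3.5) is tangent to $\mathcal C_q$.*

*Proof.* The operators $\mathcal D$ and $\mathcal W_\epsilon$ commute. Apply $\mathcal D$ to (3.6) at a point of $\mathcal C_q$. It follows that the insertion (3.6) vanishes when $R,N,\kappa_F$ are replaced by their derivatives along the flow.

These derivatives are universal, so we may evaluate them in the realisation with $\mathfrak h=0$. Consider their lowest non-vanishing order, which is a tree-level statement. Since $t$ is arbitrary, the field equation of $X$ imposes no condition. Then $A$, $C$ and the currents $J_T$ with $T\in V^\perp$ are independent functions. All three derivatives must vanish. ∎

This defines the vector field $\beta$ of the theorem.

### 3.5 One-loop exactness of the anomaly

**Lemma 4.** *On $\mathcal C_q$, the identity $\kappa_F=\kappa|_{\mathfrak f}+\mathrm{tr}_V$ holds to all orders.*

*Proof.* We show that $\kappa_F$ is locally constant, and then deform $V$ to a case that can be solved.

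*Constancy.* The operators $\mathcal W_\epsilon$ represent the gauge algebra. The $C$-independent part of the resulting consistency condition for (3.7) says that $\kappa_F$ is symmetric.

Now vary the couplings to first order in a direction tangent to $\mathcal C_q$, with a profile $\sigma(z)$. By Lemma 2 and weight counting, the integrand of (3.7) acquires the term $\sigma\,\delta\kappa_F(\partial\epsilon,C)$. The only other new terms are proportional to $\partial\epsilon\,\bar\partial\sigma$ and $\bar\partial\epsilon\,\partial\sigma$, and they contain no fields or sources.

The transformations with parameters $\varphi(z)y$ and $\varphi'(z)y$ commute. Hence
$$
\delta\kappa_F(y,y)\int d^2z\;\sigma\,\big(\partial\varphi\,\bar\partial\varphi'-\partial\varphi'\,\bar\partial\varphi\big)=0
$$
for all $\sigma,\varphi,\varphi'$. This forces $\delta\kappa_F=0$.

*Deformation.* Consider the double extension [23]
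$$
\mathfrak r=\mathfrak f\oplus\mathbb R^n\oplus\mathfrak f^* .
$$
Here $\mathfrak f$ acts on $\mathbb R^n$ as it does on $V$, and coadjointly on $\mathfrak f^*$. The remaining non-zero bracket is $[r,r'](y)=(y\,r,r')$. The invariant form $\alpha'\kappa$ is the Euclidean product on $\mathbb R^n$ plus the pairing of $\mathfrak f$ with $\mathfrak f^*$.

Embed $\mathfrak f$ diagonally in $\mathfrak d\oplus\mathfrak r$, and let $r_a$ be the basis of $\mathbb R^n$ that corresponds to $v_a$. The frames
$$
v_a\cos\tau+r_a\sin\tau,\qquad0\le\tau\le\pi/2,
$$
span $F$-invariant subspaces orthogonal to $\mathfrak f$. By section 3.4, they lift to a path in the corrected coupling space of $\mathfrak d\oplus\mathfrak r$.

At $\tau=0$, the currents of $\mathfrak r$ decouple. Their level vanishes on $\mathfrak f$, so we recover the original $\kappa_F$.

At $\tau=\pi/2$, the automorphism $r\to-r$ gives $N=0$, and every connected graph with an $A$-line lies in $\mathfrak r$. Each vertex of $\mathfrak r$ has one more leg in $\mathfrak f$ than in $\mathfrak f^*$, and edges join $\mathfrak f$ to $\mathfrak f^*$. A graph with two external legs in $\mathfrak f$ therefore has exactly two vertices. The only such graph with an $A$-line is the loop in $\mathbb R^n$. Thus
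$$
\kappa_F=\kappa|_{\mathfrak f}+c_0\,\mathrm{tr}_V
$$
with a universal number $c_0$.

*The coefficient.* Take $\mathfrak d=\mathfrak r$ with $\mathfrak f=\mathfrak{so}(3)$ and $V=\mathbb R^3$. Realise it on $(u,\phi)\in F\times\mathbb R^3$, with $q$ the momentum of $\phi$, by
$$
J_{r_a}=q_a+\frac1{2\alpha'}(D\phi)_a,\qquad D\phi=\partial\phi+u^{-1}\partial u\,\phi,\qquad J_y=K_y\,-:\!q\cdot y\phi\!: .
$$
The $K_y$ generate right translations of $u$, and the currents of $\mathfrak f^*$ are the components of $u^{-1}\partial u/\alpha'$. The bilinear $:\!q\cdot y\phi\!:$ has level $-\mathrm{tr}_V$. Since $\kappa|_{\mathfrak f}=0$, the currents $K$ must have level $+\mathrm{tr}_V$.

The fields $\phi,q,A$ are Gaussian. Eliminating $q$ and $A$ leaves the action of non-chiral scalars, proportional to $D\phi\cdot(\bar\partial\phi-C\phi)$. Their determinant is gauge invariant up to a local counterterm $\mathrm{tr}(C\,u^{-1}\partial u)$, which is a change of $w$ along $\mathfrak f^*$.

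For this $w$, equation (3.7) holds with the level of $K$. No other equivariant choice along $\mathfrak f^*$ can satisfy (3.7), because for $\mathfrak{so}(3)$ the current $u^{-1}\partial u$ has a non-local dependence on $C$ in its divergence. Hence $c_0=1$. ∎

### 3.6 Reduction to the σ-model

Choose coordinates $X=(x,u)$ on $Y$ such that $F$ acts on $u\in F$ by right multiplication. Apply Lemma 1 to $\mathfrak f\oplus\mathfrak f$ and its diagonal subalgebra. It gives two commuting sets of currents in the βγ system $(u,p_u)$:

- $K$ generates the right action and has level $\kappa_F$.
- $L$ generates the left action and has level $-\kappa_F-\mathrm{tr}_{\mathfrak f}=-\mathcal A$.

Consider the family
$$
S'(E,\theta)=\frac1{\pi\alpha'}\int d^2z\,E_{\mu\nu}\partial x^\mu\bar\partial x^\nu-\frac1\pi\int d^2z\,\big(p_u\bar\partial u+K_C+L_{\theta_\mu\bar\partial x^\mu}\big). \tag{3.8}
$$
We renormalise it as in section 3.2, with $x$-lines in place of $A$-lines. Since $K$ and $L$ have a regular OPE, (3.3) shows that $S'$ obeys (3.7) exactly, for all $E$ and $\theta$.

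**Lemma 5.** *For $V\in\mathcal C_q$, a field redefinition takes (2.1) to $S'(E(V),\theta(V))$. It replaces $t$ by $Ut$, where $U$ commutes with the $\xi_y$. At leading order, $E(V)$ is the dressing coset background.*

*Proof.* We start with the classical action. Apply to $p$, $A$ and $C$ the gauge transformation that sets $u=1$. This is an invertible local change of variables, which replaces $C$ by
$$
\widehat C=uCu^{-1}+\bar\partial u\,u^{-1}.
$$
The coefficient of $\widehat C$ can serve as the momentum on $F$. Shifting and rescaling $A$ and the remaining momenta splits off a decoupled term $A'\cdot p'$. What is left is the classical limit of (3.8). Making $C$ dynamical would set $p_u=0$, so its $E$ is $E^{(0)}(V)$.

By (R1) and (R2), the same holds in the quantum theory up to local terms of higher order. Those that contain $A'$ or $p'$ are proportional to the field equations of these auxiliary fields and can be removed.

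Suppose inductively that the action is $S'(E,\theta)+\alpha'^\ell\Delta$, and that
$$
U\xi_yU^{-1}=\xi_y+\alpha'^\ell\sigma_y ,
$$
both up to higher orders. This theory and $S'(E,\theta)$ satisfy (3.7) with the same $\kappa_F$. Subtracting the two identities gives, on all classical solutions,
$$
\delta_\epsilon\Delta-\frac1\pi\int d^2z\,\sigma_\epsilon t=0 . \tag{3.9}
$$

The solutions depend on $t$ only through its gradient in $X$, so (3.9) forces $\sigma_y$ to be a vector field. It is a cocycle of $\mathfrak f$, because $U\xi_yU^{-1}$ is a representation. The action of $F$ is free, so the Poincaré lemma along its orbits gives $\sigma_y=[\xi_y,\zeta]$ for some vector field $\zeta$. A diffeomorphism of order $\alpha'^\ell$ therefore removes $\sigma$.

Now $\Delta$ is gauge invariant on solutions. As $t$ is arbitrary, only the field equation of $p_u$ constrains them. This equation expresses $C$ through $x$ and $u$. Using it, $\Delta$ becomes a local functional of the unconstrained fields $x$, $u$ and $L$.

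Gauge transformations change $u$ arbitrarily while leaving $x$ and $L$ fixed. The functional thus equals its value at $u=1$. By weight, this value has the form
$$
\int d^2z\,\big(\delta E_{\mu\nu}\partial x^\mu\bar\partial x^\nu+L_{\delta\theta_\mu\bar\partial x^\mu}\big),
$$
and we absorb it into $E$ and $\theta$. The rest of $\Delta$ is proportional to the field equation of $p_u$ and is removed by shifting $p_u$. This completes the induction. ∎

The construction depends smoothly on $V$, and it is local on the target space. At fixed loop order, the terms in (R1) and (R2) are polynomials in finitely many derivatives of the couplings. Their coefficients are power series in the undifferentiated couplings. The only integration over the target is along $F$. Since $E$ and $\theta$ are read off at $u=1$, it acts on finitely many Taylor coefficients in $u$.

**Proof of the theorem.** The proof of Lemma 2 applies to the $(u,p_u)$ system in (3.8), with evanescent insertions on $x$-lines. It shows that the RG flow closes on $(E,\theta)$. It also shows that the local terms in the flow, and in the action principle for diffeomorphisms of $M$, are built from operator products of $L$.

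By Lemmas 3 and 5, the theory $S'(E(V),\theta(V))$ obeys a second RG equation, namely (3.5). The difference of the two equations is a redundant insertion
$$
\frac1{\alpha'}\delta E_{\mu\nu}\partial x^\mu\bar\partial x^\nu-L_{\delta\theta_\mu\bar\partial x^\mu}-\gamma't . \tag{3.10}
$$
Here $(\delta E,\delta\theta)$ is the β-function of (3.8) minus $(\beta\cdot\partial_V)(E,\theta)$, and $\gamma'$ commutes with the $\xi_y$.

At its lowest non-vanishing order, (3.10) is a classical field redefinition. Its $t$-dependence shows that the variation of $(x,u)$ is the $F$-invariant vector field $\gamma'$. This is a diffeomorphism of $M$ combined with a gauge transformation of $\theta$.

Subtract the corresponding redundant insertion. At this order, the remainder is proportional to the field equation of $p_u$. That equation does not constrain $x$ or $L$, so the remaining $\delta\theta$ is zero and the remaining $\delta E$ is a closed two-form. Iterating proves part 2.

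Finally, let $\mathcal A=0$. Then $L$ has level zero, and no product of these currents has a term of weight zero in its OPE. The $L$-independent parts of all the local terms above are therefore independent of $\theta$, and they coincide with those of the σ-model (2.2) alone. Gauge transformations of $\theta$ do not act on $E$, because the central term in (3.3) vanishes.

Hence $\beta^E-(\beta\cdot\partial_V)E$ is a redundant insertion of the σ-model. By (R1), we may pass to any covariant scheme through a further local correction of $E$. There the redundant insertions are $\mathcal L_\zeta E+d\chi$, which gives (2.5). ∎

## 4 Conclusion

We have obtained three results for bosonic dressing cosets:

1) Their gauge anomaly is (2.4), with no corrections beyond one loop.
2) If it vanishes, they are renormalisable to all orders in $\alpha'$. Otherwise this holds once a chiral sector of level $-\mathcal A$ is added.
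3) In both cases, the RG flow is invariant under PL T-duality.

Several questions remain. Lemma 2 defines the coefficients of all graphs, but we have evaluated only the one-loop ones. At two loops it would be instructive to compare them with the formula of [3]. We have not treated spectator fields, or the dilaton, which requires a curved worldsheet. We also do not claim that an anomalous dressing coset can never be renormalised without the chiral sector. The same σ-model might, for instance, have an anomaly-free description based on a different double.

## A Free field currents

Put $(M_T)_i{}^k=\partial_i\xi_T^k$, and write $\iota_T$ and $\mathcal L_T$ for contraction and Lie derivative along $\xi_T$. By Wick's theorem, the currents of Lemma 1 obey the required OPE if and only if
$$
\iota_T\alpha_S+\iota_S\alpha_T=\kappa(T,S)+\mathrm{tr}(M_TM_S),\qquad
\mathcal L_T\alpha_S-\iota_Sd\alpha_T-\alpha_{[T,S]}=\mathrm{tr}(dM_T\,M_S). \tag{A.1}
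$$

Let $\rho(g)$ be the Jacobian of the action of $g$ at the base point. Define
$$
\hat g=(g,\rho(g)),\qquad \hat l=\hat g^{-1}d\hat g,\qquad\hat\kappa=\kappa\oplus\mathrm{tr}.
$$
On the left-invariant vector field $T$, the form $\hat l$ takes the value $\hat T=(T,M_T)$. The right-hand sides of (A.1) are then $\hat\kappa(\hat T,\hat S)$ and $\hat\kappa(d\hat T,\hat S)$. The hypothesis of the lemma says that $\hat\kappa$ vanishes on the image of $\mathfrak h$.

On $G$, make the ansatz
$$
\alpha_T=\tfrac12\hat\kappa(\hat T,\hat l)+\iota_Tb
$$
with a two-form $b$. It satisfies the first equation in (A.1). By the Maurer-Cartan equation, the left-hand side of the second one is
$$
\hat\kappa(d\hat T,\hat S)+\iota_S\iota_T\big(\tfrac12\Omega+db\big),\qquad \Omega(U_1,U_2,U_3)=\hat\kappa\big([\hat lU_1,\hat lU_2],\hat lU_3\big).
$$
So we need $db=-\Omega/2$, and the $\alpha_T$ must descend to $H\backslash G$.

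Write $g=h\,s(X)$ with a local section $s$, and put $\varphi=\hat h^{-1}d\hat h$ and $\psi=d\hat s\,\hat s^{-1}$. Isotropy gives
$$
\Omega=s^*\Omega-d\,\hat\kappa(\varphi\wedge\psi).
$$
Choose $b_0$ on the patch with $db_0=-s^*\Omega/2$, and set $b=b_0+\tfrac12\hat\kappa(\varphi\wedge\psi)$. Then $db=-\Omega/2$, and $\alpha_T$ is $H$-invariant.

On a vector $U$ tangent to an $H$-orbit, the two terms of $\alpha_T$ are $\pm\frac12\hat\kappa(\psi T,\varphi U)$ and cancel. Hence $\alpha_T$ descends, which proves Lemma 1. The part linear in $\kappa$ solves (A.1) without the traces, and it is the classical frame field.

## B One-loop graphs

Two graphs have a component orthogonal to $V$. Place the external leg $A^a$ at the origin, and let $\ell_0$ be the logarithm of the ratio of the long and short distance cutoffs. Both graphs reduce to
$$
I=\int\frac{d^2z_1\,d^2z_2}{z_1z_2\,\bar z_{12}^2}=-\pi\int\frac{d^2z_2}{|z_2|^2}=-2\pi^2\ell_0 .
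$$

The first graph has one $A$-line. The relevant weight one term in $\sum_bJ_{v_b}(z_1)J_{v_b}(z_2)J_{v_a}(0)$ is $\sum_bJ_{[v_b,[v_b,v_a]]}/z_1z_2$. It shifts $v_a$ by
$$
-\frac{\alpha'I}{2\pi^2}\sum_b[v_b,[v_b,v_a]]=\alpha'\ell_0\sum_b[v_b,[v_b,v_a]] .
$$

In the second graph, two $A$-lines join the operator $J_{[v_b,v_c]}/w_{12}$ to the three-point function $\kappa([v_b,v_c],v_a)/z_{12}z_1z_2$. Using
$$
\int\frac{d^2w_1\,d^2w_2}{w_{12}\,(\bar w_1-\bar z_1)^2(\bar w_2-\bar z_2)^2}=-\pi^2\frac{z_{12}}{\bar z_{12}^2},
$$
we find the shift
$$
-\frac{\alpha'^2I}{2\pi^2}\sum_{b,c}\kappa([v_b,v_c],v_a)\,[v_b,v_c]=-\alpha'\ell_0\sum_b\big[v_b,\overline P[v_b,v_a]\big].
$$
The long distance cutoff is $1/\mu$. Adding the two shifts and projecting with $P$ gives (2.6).
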